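\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\def\pv#1{\ensuremath{\mathbf{#1}}}
\def\QQ{\mathbb Q}
\def\EE{\mathbb E}
\def\eps{\varepsilon}
\def\T{^{\mathsf T}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Rad}{Rad}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{Claim}{Claim}
\numberwithin{equation}{section}

\title[Semigroup Radicals, Sensitivity and Matrix Mortality]
{Semigroup Radicals, Sensitivity of Congruences and Mortality of Finite
Matrix Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{semigroup algebras, Rhodes radical, sensitivity, matrix mortality}

\begin{document}

\begin{abstract}
Almeida, Margolis, Steinberg and Volkov determined which congruences on
a finite semigroup give nilpotent ideals of its algebra. We solve this
problem for all semigroups over all fields, in terms of a combinatorial
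invariant of a congruence, its sensitivity. In characteristic zero the
sensitivity and the degree of nilpotence bound each other quadratically.
This describes the Rhodes radical of every semigroup whose algebra has
nilpotent radical. We also remove the hypothesis \pv{DS} from their
mortality theorem, at the price of a quasi-polynomial bound: a finite
monoid of rational $n\times n$ matrices has an element of minimum rank
that is a product of $2^{O(\log^5 n)}$ generators. The best previous
bound for reaching the zero matrix was $3^{n^2}$.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

The irreducible representations of a semigroup need not separate its
elements. Rhodes~\cite{Rhodes} found which elements of a finite
semigroup $S$ they identify over the complex numbers. Almeida, Margolis,
Steinberg and Volkov~\cite{AMSV} did so over an arbitrary field $K$, and
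named the resulting congruence the Rhodes radical. Their central theorem
says that a congruence on $S$ gives a nilpotent ideal of $KS$ exactly
when each of its idempotent classes belongs to a certain variety
$\pv{LG}_K$. The Rhodes radical is therefore the largest such congruence.

This criterion depends on the presence of idempotents, and it fails for
infinite semigroups. The theory of their radicals, for which
see~\cite{Okninski}, has mostly proceeded under structural hypotheses.
For instance, Okni\'nski and Putcha~\cite{OP} proved that the algebra of
a semigroup of matrices has nilpotent radical in characteristic zero.
We are not aware of an earlier criterion that applies to every
congruence on every semigroup.

Our first result, Theorem~\ref{main}, is such a criterion. In
characteristic zero it reads as follows: a congruence gives a nilpotent
ideal if and only if, whenever one proposes congruent replacements for
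the factors of a long enough product, one of them can be made without
changing the product. In characteristic $p$ one makes a number of
replacements that is a power of $p$. In characteristic zero the length
needed and the degree of nilpotence are each at most the square of the
other. This comes from the theory of Boolean functions, notably Huang's
sensitivity theorem~\cite{Huang}, and gives new information for finite
semigroups as well.

Our second result concerns the last application in~\cite{AMSV}. It is
shown there that if a finite monoid of $n\times n$ matrices belongs to
the variety \pv{DS} and contains the zero matrix, then some product of
at most $n^2$ generators is zero. For rational matrices, Rystsov
conjectured a quadratic bound for all finite monoids, and he showed that
no smaller order is possible~\cite{Ry92,Ry97}; see the account
in~\cite{KR}. Polynomial bounds are known in special cases: for the
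variety \pv{EDS}~\cite{AS}, and for nonnegative integer matrices, where
Kiefer and Mascle~\cite{KM} obtained $O(n^5)$ and Chandelkar and
Chadha~\cite{CC} obtained $O(n^2)$ under a further hypothesis. In the
general case, Almeida and Steinberg~\cite{AS} proved the bound
$(2n-1)^{n^2}$. Kiefer and Ryzhikov~\cite{KR} recently lowered it to
$3^{n^2}$ through a bound on the size of irreducible monoids, of which
Steinberg~\cite{St} gave a shorter proof. Such monoids can have
$2^{\Omega(n^2)}$ elements~\cite{KR}, so counting elements cannot do much
better. Theorem~\ref{mortality} gives the bound $2^{O(\log^5 n)}$, and it
applies to the minimum rank whether or not that rank is zero. We do not
reach a polynomial bound.

Section~2 collects the results that we quote. Section~3 treats the
radical and Section~4 treats mortality; these two sections can be read
independently.

\section{Preliminaries}

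Let $\rho$ be a congruence on a semigroup $S$ and let $K$ be a field. The
kernel $I(\rho)$ of the natural map $KS\to K[S/\rho]$ is spanned by the
differences $s-t$ with $(s,t)\in\rho$. For the universal congruence it is
the augmentation ideal $\omega KS$. We need the following case of the
theorem of~\cite{AMSV}.

\begin{Prop}[{\cite[Propositions 2.3 and 3.4]{AMSV}}]\label{augm}
Let $K$ have characteristic $p>0$. If a finite semigroup $U$ contains no
two-element semilattice and all its subgroups are $p$-groups, then
$\omega KU$ is nilpotent.
\end{Prop}

We identify the subsets of $[N]=\{1,\ldots,N\}$ with the vertices of the
cube $\{0,1\}^N$. A function on these vertices with values in a vector
space is given by a unique multilinear polynomial, whose degree is called
the \emph{degree} of the function.

\begin{Thm}[Huang~\cite{Huang}]\label{huang}
If $f:\{0,1\}^N\to\{0,1\}$ has degree $d$ over $\QQ$, then at some vertex
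there are at least $\sqrt d$ coordinates, each of which changes the value
of $f$ when it alone is flipped.
\end{Thm}

We also use two classical inequalities. By Markov's inequality for
polynomials, a real polynomial of degree at most $d$ mapping $[0,1]$ into
$[0,1]$ has derivative at most $d^2$ in absolute value on $[0,1]$. By
Minkowski's theorem, a Euclidean lattice of rank $j$ whose non-zero
vectors have length at least $\lambda$ has covolume at least
$(\lambda/\sqrt j)^j$.

Matrices act on the right of row vectors. Thus $\ker s=\{y\mid ys=0\}$,
and $Fs^{-1}$ denotes the preimage of a subspace $F$. The \emph{corank}
of a square matrix $s$ is $\dim\ker s$. If $s$ lies in a finite monoid of
matrices of size at most $n$, then its idempotent power $s^\omega$ has
the same rank as $s^n$. We do not distinguish a word over a set of
generators from the element it represents, except when speaking of its
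length $|w|$. Logarithms are to base $2$.

Finally, suppose that a monoid acts linearly on a space of dimension $N$.
The span of an orbit is already spanned by the images of the given vector
under words of length less than $N$, since the spans obtained for
successive lengths grow strictly until they stabilize. We call this the
\emph{spanning principle}.

\section{The Rhodes Radical of an Arbitrary Semigroup}

\subsection{Background and Motivation}
The additive semigroup of positive integers has no idempotents, so its
universal congruence vacuously satisfies the condition of~\cite{AMSV}.
Yet its algebra has no zero divisors. We therefore replace idempotents by
long products.

Let $p$ be the characteristic exponent of $K$: it is the characteristic
if that is positive, and $1$ otherwise. A \emph{$\rho$-cube} of
\emph{dimension} $N\geq1$ is a list of pairs
$(s_1,t_1),\ldots,(s_N,t_N)\in\rho$. For $X\subseteq[N]$ put
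\[
\pi(X)=z_1\cdots z_N,\qquad\text{where }
z_i=\begin{cases}t_i& i\in X\\ s_i& i\notin X.\end{cases}
\]
The cube is \emph{rigid} if $\pi(X)\neq\pi(\emptyset)$ whenever $|X|$ is
one of $1,p,p^2,\ldots$. The \emph{sensitivity} $\sigma_K(\rho)$ is the
supremum of the dimensions of rigid $\rho$-cubes. We write $\nu_K(\rho)$
for the supremum of the $d\geq1$ with $I(\rho)^d\neq0$. Both numbers are
taken to be $0$ when $\rho$ is the equality relation.

Two operations on cubes will be used. Interchanging $s_i$ with $t_i$ at
suitable positions moves any given vertex to $\emptyset$. Also, we may fix
the choice of $z_i$ at some, but not all, positions and absorb the fixed
factors into their neighbours. As $\rho$ is a congruence, the result is
again a $\rho$-cube, which we call a \emph{face}.

\subsection{Nilpotent Kernels via Sensitivity}

\begin{Thm}\label{main}
Let $\rho$ be a congruence on any semigroup $S$, let $K$ be any field,
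and put $\sigma=\sigma_K(\rho)$, $\nu=\nu_K(\rho)$. Then $I(\rho)$ is
nilpotent if and only if $\sigma$ is finite. Moreover:
\begin{enumerate}
\item in characteristic zero, $\nu\leq\sigma^2$ and $\sigma\leq\nu^2$;
\item in characteristic $p>0$, $\sigma\leq(p+1)\nu$.
\end{enumerate}
\end{Thm}

Before the proof we need a lemma that holds in every characteristic.

\begin{Lemma}\label{width}
If $\sigma$ is finite, then $\pi$ takes at most $2^\sigma$ values on each
$\rho$-cube.
\end{Lemma}
\begin{proof}
Otherwise, on some cube of dimension $N$, the map $\pi$ has a non-empty
fibre $F$ with $|F|<2^{N-\sigma}$. As long as the current face contains
two vertices of $F$, take a position where they differ and fix it at the
value that is less frequent on the remaining part of $F$. Each step at
least halves that part and leaves it non-empty. We arrive at a face of
dimension greater than $\sigma$ containing exactly one vertex of $F$.
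Moving this vertex to $\emptyset$ makes the face rigid, a contradiction.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{main}}
We may assume that $\rho$ is not the equality relation. Given a
$\rho$-cube, regard $\pi$ as a function with values in $KS$. Its
coefficient at the monomial indexed by a non-empty $Y\subseteq[N]$ is the
product having $t_i-s_i$ at the positions in $Y$ and $s_i$ elsewhere. This
lies in $I(\rho)^{|Y|}$. Hence, for each $u\in S$, the indicator function
$f_u$ of the fibre $\pi^{-1}(u)$ has degree at most $\nu$ over $K$.
Conversely, if $I(\rho)^d\neq0$, then some product of $d$ differences is
non-zero. It comes from a cube of dimension $d$, on which some $f_u$ has
degree $d$.

Suppose that the characteristic is zero. Theorem~\ref{huang}, applied to
such an $f_u$, yields a rigid face of dimension at least $\sqrt d$. Thus
$\nu\leq\sigma^2$. For the other inequality we follow Nisan and
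Szegedy~\cite{NS}. Take a rigid cube of dimension $N$ and let
$f=f_{\pi(\emptyset)}$. The polynomial
\[
g(\theta)=\sum_{X\subseteq[N]}f(X)\,\theta^{|X|}(1-\theta)^{N-|X|}
\]
has degree at most $\nu$ and maps $[0,1]$ into itself. Rigidity gives
$g'(0)=-N$, so $N\leq\nu^2$. This settles characteristic zero.

From now on the characteristic is $p>0$. For (2) we use a polynomial
argument familiar from the Erd\H{o}s--Ginzburg--Ziv theorem. Let $\nu$ be
finite and let $q$ be the power of $p$ with $\nu<q\leq p\nu$. If
$\sigma\geq q+\nu$, then by passing to a face we obtain a rigid cube of
dimension $N=q+\nu<2q$. Let $f=f_{\pi(\emptyset)}$ and
\[
\chi(X)=\sum_{j<q}(-1)^j\binom{|X|}{j}.
\]
The function $\chi$ has degree less than $q$ and $\chi(\emptyset)=1$. For
$X\neq\emptyset$ it equals $\pm\binom{|X|-1}{q-1}$, which by Lucas's
theorem vanishes in $K$ unless $|X|=q$. Rigidity now shows that $f\chi$ is
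the indicator function of the vertex $\emptyset$, which has degree $N$.
But $f\chi$ has degree at most $\nu+q-1<N$. This contradiction proves (2).

It remains to show that $\sigma<\infty$ implies nilpotence. Put
$m=2^\sigma+2$ and consider a $\rho$-cube of large dimension $N$. For
$0\leq i<j\leq N$ let $F_{ij}$ be the set of all products
$z_{i+1}\cdots z_j$. It lies in one $\rho$-class, it has at most
$2^\sigma$ elements by Lemma~\ref{width}, and $F_{ij}F_{jk}=F_{ik}$.
Number the elements of each $F_{ij}$. Colour a triple $i<j<k$ by the sizes
of $F_{ij},F_{jk},F_{ik}$ and by the table of the multiplication
$F_{ij}\times F_{jk}\to F_{ik}$. The number of colours is bounded in terms
of $\sigma$. By Ramsey's theorem, once $N$ exceeds a bound depending only
on $\sigma$, there is a monochromatic set $i_0<\cdots<i_m$.

Comparing the triples inside a set of four indices shows that all the
$F_{i_ai_b}$ have the same size. So we have a set $U$ with a binary
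operation, where $|U|\leq2^\sigma$, and bijections
$\varphi_{ab}:U\to F_{i_ai_b}$ satisfying
\begin{equation}\label{shadow}
\varphi_{ab}(x)\,\varphi_{bc}(y)=\varphi_{ac}(xy)\qquad(a<b<c).
\end{equation}
Using four indices again, we see that $U$ is a semigroup.

Suppose that $U$ contains a two-element semilattice or a subgroup of prime
order different from $p$. Let $e$ be the identity of this subsemigroup and
$h$ another of its elements. No power $h^{p^b}$ with $b\geq0$ equals $e$.
By \eqref{shadow}, the pairs
$(\varphi_{a-1,a}(e),\varphi_{a-1,a}(h))$, $1\leq a\leq m$, then form a
rigid cube of dimension $m>\sigma$, which is impossible. So
Proposition~\ref{augm} applies, and $(\omega KU)^m=0$ because
$\dim\omega KU<m$.

Extend the $\varphi_{ab}$ linearly. The product of the $t_i-s_i$ over
$i_{a-1}<i\leq i_a$ has coefficient sum zero, so it equals
$\varphi_{a-1,a}(\alpha_a)$ for some $\alpha_a\in\omega KU$. The product
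over $i_0<i\leq i_m$ is therefore
$\varphi_{0m}(\alpha_1\cdots\alpha_m)=0$. Thus every product of $N$
differences vanishes, that is, $I(\rho)^N=0$.\qed

\medskip

The exponent in $\nu\leq\sigma^2$ cannot be lowered, even for finite
semigroups. To see this we adapt the standard example showing that
Huang's theorem is sharp.

\begin{Prop}\label{sharp}
Let $K$ have characteristic zero. For each $k\geq1$ there is a congruence
$\rho$ on a finite semigroup with $\nu_K(\rho)=k^2$ and
$\sigma_K(\rho)\leq3k$.
\end{Prop}
\begin{proof}
Split $N=k^2$ Boolean variables into $k$ consecutive blocks of size $k$.
Let $f$ be the disjunction, over the blocks, of the conjunction of the
variables in the block. It has degree $N$. Let $S$ consist of $0$ and the
triples $(i,j,g)$, where $0\leq i<j\leq N$ and $g$ is a function obtained
from $f$ by assigning values to the variables $i+1,\ldots,j$. Multiply
$(i,j,g)$ by $(j,l,g')$ by concatenating assignments; the result does not
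depend on the assignments chosen. All other products are $0$. Let $\rho$
identify triples with the same $i$ and $j$, and let $\{0\}$ be a class.

All products of $N+1$ elements are equal to $0$, so $I(\rho)^{N+1}=0$. The
cube whose $i$th pair consists of the two assignments to the $i$th
variable shows that $I(\rho)^N\neq0$, since $f$ has degree $N$.

In a rigid cube, $\pi(\emptyset)$ is a triple $(i,j,g)$, and the factors
occupy consecutive subintervals of $(i,j]$. Choose assignments
representing the $s_l$. The function $g$ is determined by three bits: the
conjunctions over the at most two incomplete blocks, and the disjunction
over the complete blocks. Each bit is forced by the values of at most $k$
variables. By rigidity, the subinterval of every factor contains one of
these at most $3k$ variables.
\end{proof}

\subsection{The Radical}
For any semigroup $S$, define the \emph{Rhodes radical} $\Rad_K(S)$ to be
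the set of pairs $(s,t)$ such that $s-t$ lies in the Jacobson radical of
$KS$. Equivalently, $s$ and $t$ act in the same way in all irreducible
representations of $S$ over $K$, of finite or infinite dimension.

\begin{Cor}\label{radical}
Every congruence of finite sensitivity is contained in $\Rad_K(S)$. If the
Jacobson radical of $KS$ is nilpotent, then $\Rad_K(S)$ is the largest
congruence of finite sensitivity. This is the case when:
\begin{enumerate}
\item $S$ is finite;
\item $S$ is a semigroup of $n\times n$ matrices over any field and $K$
has characteristic zero;
\item $S$ is finitely generated and $KS$ satisfies a polynomial identity.
\end{enumerate}
\end{Cor}
\begin{proof}
The Jacobson radical contains every nilpotent ideal, and it contains
$I(\Rad_K(S))$. The first two assertions thus follow from
Theorem~\ref{main}. Nilpotence of the radical is classical in case (1). It
is proved in~\cite{OP} in case (2) and in~\cite{Braun} in case (3).
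\end{proof}

For finite $S$, comparison with~\cite[Theorem 3.5]{AMSV} shows that the
congruences of finite sensitivity are exactly the $\pv{LG}_K$-congruences.
Some hypothesis on the radical is needed in the corollary. Let $S$ be the
commutative semigroup with zero generated by $x_1,x_2,\ldots$ subject to
$x_i^2=0$. Then $\omega KS$ is nil, so $\Rad_K(S)$ is universal, but the
pairs $(x_i,0)$ form rigid cubes of every dimension. We do not have a
description of $\Rad_K(S)$ that covers all semigroups.

\section{Mortality of Finite Matrix Monoids}

We now turn to finite monoids of rational matrices, with no restriction on
the variety to which they belong.

\begin{Thm}\label{mortality}
There is an absolute constant $C$ with the following property. Let
$n\geq2$ and let $A\subseteq M_n(\QQ)$ generate a finite monoid $M$. Then
some word over $A$ of length at most $2^{C\log^5n}$ represents an element
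of minimum rank in $M$. In particular, if $0\in M$, then $0$ is a product
of at most $2^{C\log^5n}$ generators.
\end{Thm}

As in~\cite{AMSV}, we shall reduce to irreducible monoids. There the idea
is as follows. Suppose that all short words have corank much smaller than
that of some element $u$. Then short words can move the kernels of $u$ and
$u\T$ into almost independent positions. In a finite monoid, such a
configuration forces a short product whose corank exceeds that of $u$ by a
constant factor. Iterating gives geometric growth of the corank.

Throughout the section $n\geq2$ is fixed, $V=\QQ^d$ with $1\leq d\leq n$,
and $\eps=1/30$. The symbols $C_1,C_2,\ldots$ denote absolute constants.

\subsection{Lowering the Rank by One}
The spanning principle is a standard source of short words in this
subject; compare~\cite{AS,KM}. We apply it to quadratic forms.

\begin{Lemma}\label{one}
Let $M\leq M_d(\QQ)$ be a finite monoid with a given generating set. If
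$u\in M$ does not have minimum rank, then $\rk uwu<\rk u$ for some word
$w$ with $|w|\leq n^2$.
\end{Lemma}
\begin{proof}
Suppose not, and let $U=Vu$. The restrictions to $U$ of the $wu$ with
$|w|\leq n^2$ are invertible and generate a finite group. This group
preserves a positive definite quadratic form $Q$ on $U$. For $w\in M$
define a form on $V$ by $Q_w(y)=Q(ywu)$. Then $Q_w|_U=Q$ whenever
$|w|\leq n^2$. The pairs $(Q_w,1)$ form an orbit of a linear left action
of $M$ on a space of dimension at most $n^2+1$. By the spanning principle,
every $Q_w$ is an affine combination of those with $|w|\leq n^2$. Hence
$Q_w|_U=Q$ for all $w\in M$. So $wu$ is injective on $U$ and
$\rk w\geq\rk u$ for all $w\in M$, a contradiction.
\end{proof}

Starting from the empty word, this lemma already gives the bound
$(2^n-1)n^2$ in place of $3^{n^2}$.

\subsection{Separating Subspaces}
Call a set $B\subseteq M_d(\QQ)$ \emph{transitive} if $|B|\leq n^2$ and
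$yB$ spans $V$ for every non-zero $y\in V$. Equivalently, $|B|\leq n^2$
and for all non-zero $y,z$ there is $b\in B$ with $ybz\T\neq0$. So the
transposes of a transitive set also form a transitive set. Let $q$ be the
least power of two exceeding $2n^3$, and put
\[
\eta=\frac1{40000\log^2n}.
\]
The next lemma is a linear analogue, with control of lengths, of Neumann's
separation lemma for permutation groups.

\begin{Lemma}\label{separate}
Let $B$ be transitive, and suppose that every product of at most $q$
members of $B$ has corank at most $c$. Let $k\geq1$ satisfy
$60c\leq k\leq\eta d$. Then for any subspaces $E,F\leq V$ of dimension at
most $3k$ there is a product $x$ of $q$ members of $B$ with
$\dim(E\cap Fx^{-1})\leq\eps k$.
\end{Lemma}
\begin{proof}
Suppose not. Choose $x_1,\ldots,x_q$ independently and uniformly from $B$.
Write $x_{i,j}=x_{i+1}\cdots x_j$ and $x=x_{0,q}$, and put
$T=E\cap Fx^{-1}$. Then $\dim T>\eps k$ for every outcome. Let
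$m=480\log q$. As $\log q\leq5\log n$, we have
\begin{equation}\label{room}
3km\log q+c<d.
\end{equation}

We first show that for each $j$ there is a non-random subspace $W_j$ of
dimension at most $3km$ such that
\begin{equation}\label{confine}
\EE\dim\bigl((Tx_{0,j}+W_j)/W_j\bigr)\leq4k/m.
\end{equation}
We have $Tx_{0,j}\subseteq E'\cap F'$, where $E'=Ex_{0,j}$ and
$F'=Fx_{j,q}^{-1}$ are independent random subspaces and
$\dim F'\leq3k+c\leq4k$. Let $E_1,\ldots,E_m$ be independent copies of
$E'$, independent of $F'$, and put $D_l=E_1+\cdots+E_l$, $D_0=0$. Then
\[
\dim\bigl(((E_l\cap F')+D_{l-1})/D_{l-1}\bigr)
\leq\dim(D_l\cap F')-\dim(D_{l-1}\cap F').
\]
The right hand sides sum to at most $4k$. So for some $l$ the left hand
side has expectation at most $4k/m$, and this remains true after fixing a
suitable value $W_j$ of $D_{l-1}$. This proves \eqref{confine}.

Next bisect $[q]$ repeatedly, down to singletons. Label each interval that
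is split by the last index of its left half. Let $L(i)$ be the set of
labels of the intervals containing $i$ in their right half, and $R(i)$ the
set of labels of those containing $i$ in their left half. Each set has at
most $\log q$ elements. The members of $L(i)$ are less than $i$, those of
$R(i)$ are at least $i$, and $R(i')\cap L(i)\neq\emptyset$ whenever
$i'<i$. Define
\[
Y_i=\bigcap_{j\in L(i)}W_jx_{0,j}^{-1},\qquad
N_i=\sum_{j\in R(i)}W_jx_{j,q},
\]
where an empty intersection is $V$. Note that $Y_i$ depends only on
$x_1,\ldots,x_{i-1}$, and $N_i$ only on $x_{i+1},\ldots,x_q$.

Call $i$ \emph{good} if $Y_ix\not\subseteq N_i$. For each good $i$ pick
$v_i\in Y_ix\setminus N_i$. If $i'<i$, then a label in $R(i')\cap L(i)$
shows that $Y_ix\subseteq N_{i'}$. So no $v_{i'}$ lies in the span of the
later $v_i$. Consequently there are never more than $n$ good indices.

On the other hand, by \eqref{confine} the codimension of $T\cap Y_i$ in
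$T$ has expectation at most $4k\log q/m=\eps k/4$. With probability at
least $1/2$ it is at most $\eps k/2$, and then $\dim Y_i>\eps k/2\geq c$.
Fix all the $x_j$ with $j\neq i$ in such a way that $\dim Y_i>c$. Then
$Y_ix_{0,i-1}\neq0$, while $N_ix_{i,q}^{-1}\neq V$ by \eqref{room}. By
transitivity, some value of $x_i$ makes $i$ good. Hence each index is good
with probability at least $1/(2n^2)$. The expected number of good indices
is then at least $q/(2n^2)>n$, a contradiction.
\end{proof}

\subsection{Independent Kernels in a Finite Monoid}
We now use that the entries are rational. The following choice of
coordinates is the usual construction of an Auerbach basis, applied to the
orbit of a shortest lattice vector.

\begin{Lemma}\label{basis}
Let $M\leq M_d(\QQ)$ be a finite monoid, irreducible over $\QQ$. After a
rational change of basis, all entries of the elements of $M$ lie in
$[-1,1]$, and there is an $M$-invariant lattice
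$\Lambda\supseteq\mathbb Z^d$ whose non-zero vectors have $\ell_1$-norm at
least $1$.
\end{Lemma}
\begin{proof}
The orbit of a basis generates an invariant lattice $\Lambda$. Replacing
any norm by its maximum over orbits gives a norm $\mu$ with
$\mu(ys)\leq\mu(y)$ for $s\in M$. Scale it so that its minimum on
$\Lambda\setminus\{0\}$ is $1$, attained at $v$. The orbit $vM$ spans $V$.
Choose from it a basis whose determinant has maximal absolute value. By
Cramer's rule, all vectors of $vM$ have coordinates in $[-1,1]$ in this
basis, and these vectors include the rows of every $s\in M$. The basis
vectors have $\mu$-norm at most $1$, so
$\|y\|_1\geq\mu(y)\geq1$ for $0\neq y\in\Lambda$.
\end{proof}

\begin{Lemma}\label{rigid}
Let $M\leq M_d(\QQ)$ be a finite irreducible monoid and let $k\geq1$.
Suppose that $h_1,h_2,g_1,g_2,g_3\in M$ satisfy
\begin{align*}
\dim(\ker h_1+\ker h_2)&\geq(2-2\eps)k,\\
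\dim(\ker g_1\T+\ker g_2\T+\ker g_3\T)&\geq(3-2\eps)k.
\end{align*}
Then some product of at most $n^{C_1}$ factors taken from these five
elements has corank greater than $(1+\eps)k$.
\end{Lemma}
\begin{proof}
Use the coordinates of Lemma~\ref{basis} and extend scalars to
$\mathbb R$. Write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$ and
$\|\cdot\|_F$ for the operator and Frobenius norms. For $s\in M$ we have
$\|s\|\leq\|s\|_F\leq n$ and $\|1-s\|\leq2n$. Put $\gamma=(4n)^{-240}$.

\emph{Step 1: singular values.} Let $X$ be a $1\times3$ or $2\times1$
block matrix whose blocks have the form $1-s$ with $s\in M$, and suppose
that $j=\rk X\leq4k$. We claim that at most $\eps k$ of its non-zero
singular values are less than $\gamma$.

The rows of $X$ lie in $\Lambda^3$ or in $\Lambda$, whose non-zero vectors
have length at least $(3n)^{-1/2}$, and $j\leq n$. By Minkowski's theorem,
$j$ independent rows span a lattice of covolume at least $(2n)^{-j}$. By
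the Cauchy--Binet formula, the product of the non-zero singular values is
at least this covolume. Each singular value is at most $4n$. So if $a$ of
the non-zero ones are less than $\gamma$, then
$\gamma^a\geq(4n)^{-2j}\geq(4n)^{-8k}$, whence $a\leq\eps k$.

\emph{Step 2: an almost vanishing form.} Let $t\geq2$ be an integer,
bounded by a fixed power of $n$, to be chosen in Step~4. Suppose, for a
contradiction, that all products of at most $nt$ of the five elements have
corank at most $(1+\eps)k$. Then $\rk(1-s^\omega)\leq(1+\eps)k$ for every
product $s$ of at most $t$ of them.

Choose $x_1,\ldots,x_t$ independently and uniformly from the list of five.
Let $P_j=x_1\cdots x_j$ and $Z_j=\EE\,P_jP_j\T$, with $P_0=1$. The
matrices
\[
G_j=\EE(P_tP_t\T\mid x_1,\ldots,x_j)=P_jZ_{t-j}P_j\T
\]
form a martingale. Its increments are orthogonal, so
$\sum_j\EE\|G_j-G_{j-1}\|_F^2\leq\EE\|G_t\|_F^2\leq n^4$. Hence we can fix
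$j\geq2$ and values of $x_1,\ldots,x_{j-2}$, with product $P$, such that
the conditional expectation of $\|G_j-G_{j-1}\|_F^2$ is at most
$n^4/(t-1)$. For each of the $25$ values of $(x_{j-1},x_j)$ we then have
$\|G_j-G_{j-1}\|\leq5n^2/\sqrt{t-1}$. Put
\[
\Delta=h_2Z_{t-j}h_2\T-h_1Z_{t-j}h_1\T.
\]
Subtracting the outcome $(g_a,h_1)$ from the outcome $(g_a,h_2)$ gives
$\|Pg_a\Delta(Pg_a)\T\|\leq10n^2/\sqrt{t-1}$. The idempotent
$f_a=(Pg_a)^\omega$ belongs to $MPg_a$. Therefore
\begin{equation}\label{small}
\|f_a\Delta f_a\T\|\leq\delta:=10n^4/\sqrt{t-1}\qquad(a=1,2,3).
\end{equation}

\emph{Step 3: the form is small on a large subspace.} Consider the
$1\times3$ block matrix $\Psi=(1-f_1,\,1-f_2,\,1-f_3)$. Its row space lies
in $R=\ker f_1\oplus\ker f_2\oplus\ker f_3$, and
$\dim R\leq3(1+\eps)k\leq4k$. If $g_az\T=0$, then $(1-f_a)z\T=z\T$, so
$\rk\Psi\geq(3-2\eps)k$. By Step~1, there is a subspace $R_1\leq R$ of
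dimension at least $(3-3\eps)k$ such that each $z\in R_1$ equals $y\Psi$
for some $y$ with $|y|\leq|z|/\gamma$. Its codimension in $R$ is at most
$6\eps k$.

For $y\in\mathbb R^d$, let $y^{(a)}\in R$ have $y(1-f_a)$ as its $a$th
component and zero as its other components. Let $V_1$ consist of the $y$
with $y^{(1)},y^{(2)},y^{(3)}\in R_1$. It has codimension at most
$18\eps k$. For $y\in V_1$ and $a=1,2,3$, choose $y_a$ with
$y_a\Psi=y^{(a)}$ and $|y_a|\leq2n|y|/\gamma$, and put
$y_0=y-y_1-y_2-y_3$. Then $y_af_b=y_a$ whenever $a\in\{0,1,2,3\}$,
$b\in\{1,2,3\}$ and $a\neq b$. In particular, any two of
$y_0,\ldots,y_3$ are fixed by a common $f_b$. By \eqref{small},
\begin{equation}\label{smaller}
|y\Delta y\T|\leq\delta\Bigl(\sum_{a=0}^3|y_a|\Bigr)^2\leq\delta_1|y|^2
\qquad(y\in V_1),
\end{equation}
where $\delta_1=\delta(13n/\gamma)^2$.

\emph{Step 4: the contradiction.} Since $h_2$ has corank at most
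$(1+\eps)k$, we have $\dim\ker h_1\geq(1-3\eps)k$. So $N=V_1\cap\ker h_1$
satisfies
\begin{equation}\label{large}
\dim N\geq(1-21\eps)k.
\end{equation}
For $y\in N$ we have $y\Delta y\T=\EE|yh_2w|^2$, where $w$ is a random
product of $t-j$ factors. Summing \eqref{smaller} over an orthonormal
basis of $N$, we find one value of $w$ such that
$|yh_2w|\leq\sqrt{n\delta_1}\,|y|$ for all $y\in N$. Put $e=h_1^\omega$
and $f=(h_2w)^\omega\in h_2wM$. For $y\in N$ we get $ye=0$ and
$|yf|\leq n\sqrt{n\delta_1}\,|y|$. We now choose $t$ to be the least
integer for which $n\sqrt{n\delta_1}<\gamma/(2n)$. It is indeed bounded by
a fixed power of $n$.

Let $\Theta$ be the $2\times1$ block matrix with blocks $1-e$ and $1-f$.
Its row space is $\ker e+\ker f$, which contains $\ker h_1+\ker h_2$. So
$(2-2\eps)k\leq\rk\Theta\leq4k$. By Step~1, at least $(2-3\eps)k$ singular
values of $\Theta$ are at least $\gamma$.

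Now consider the vectors $z=(y+\alpha,\,\beta-y)$, where $y\in N$,
$\alpha\in\mathbb R^de$ and $\beta\in\mathbb R^df$. Here $z\Theta=yf$ and
$y=(y+\alpha)(1-e)$. Hence $|y|\leq2n|z|$, and $|z\Theta|<\gamma|z|$ for
$z\neq0$. These vectors form a subspace of $\mathbb R^{2d}$ of dimension
$\dim N+\rk e+\rk f$, so of codimension at most $2(1+\eps)k-\dim N$. This
codimension bounds the number of singular values that are at least
$\gamma$. It follows that $\dim N\leq5\eps k$, which contradicts
\eqref{large} since $26\eps<1$.
\end{proof}

Combining Lemmas~\ref{separate} and~\ref{rigid} gives the growth that we
need.

\begin{Prop}\label{growth}
Let $M\leq M_d(\QQ)$ be a finite monoid containing a transitive set $B$.
Suppose that every product of at most $q$ members of $B$ has corank at
most $c$. Let $u\in M$ have corank $k\geq1$, where $60c\leq k\leq\eta d$.
Then some product of at most $n^{C_2}$ members of $B\cup\{u\}$ has corank
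greater than $(1+\eps)k$.
\end{Prop}
\begin{proof}
Transitivity makes $M$ irreducible. Lemma~\ref{separate} with
$E=F=\ker u$ gives $x$ with $\dim(\ker u\cap\ker xu)\leq\eps k$. Put
$h_1=u$ and $h_2=xu$. Next apply the lemma to the transposes, with
$E=F=\ker u\T$. This gives $y$ such that $g_1=u$ and $g_2=uy$ satisfy
$\dim(\ker g_1\T\cap\ker g_2\T)\leq\eps k$. Apply it to the transposes
once more, with $F=\ker u\T$ and $E=\ker g_1\T+\ker g_2\T$, which has
dimension at most $2k+c$. This gives $y'$ such that $g_3=uy'$ satisfies
$\dim(E\cap\ker g_3\T)\leq\eps k$. Each of the five elements has corank at
least $k$ and is a product of at most $q+1$ members of $B\cup\{u\}$. So
Lemma~\ref{rigid} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{mortality}}
Suppose first that $M\leq M_d(\QQ)$ is irreducible, with $d\leq n$, and
let $r$ be its minimum rank. By the spanning principle, the linear span of
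$M$ is spanned by a set $B$ of at most $n^2$ words, each of length at most
$n^2$. Irreducibility makes $B$ transitive.

Let $L=2\max\{q,\lceil n^{C_2}\rceil\}+1$. For $i\geq1$, let $r_i$ be the
least rank of a word of length at most $L^i$, and let $u_i$ be such a word
of rank $r_i$. Lemma~\ref{one} shows that
\begin{equation}\label{strict}
r_i>r\quad\text{implies}\quad r_{i+1}<r_i.
\end{equation}

\begin{Claim}
Let $i<j$, and suppose that $r_i>r$ and $r_i-r_j\geq60(r_i-r_{i+1})$. Then
\[
r_i-r_{j+1}\geq\min\{(1+\eps)(r_i-r_j),\ \eta r_i\}.
\]
\end{Claim}
\begin{proof}
Put $U=Vu_i$, which has dimension $r_i$. The maps $(su_i)|_U$ with
$s\in M$, together with the identity, form a finite monoid of
endomorphisms of $U$. The rank of $(su_i)|_U$ is that of $u_isu_i$. The
set $B'=\{(bu_i)|_U\mid b\in B\}$ is transitive on $U$: if $0\neq y\in U$,
then $yB$ spans $V$, so $yBu_i$ spans $U$. A product of at most $q$
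members of $B'$ has the rank of a word of length at most
$(2q+1)L^i\leq L^{i+1}$. Its corank is therefore at most $c=r_i-r_{i+1}$.

Let $u=(u_ju_i)|_U$. Its corank $k$ satisfies $k\geq r_i-r_j\geq60c$, and
$c\geq1$ by \eqref{strict}. If $k>\eta r_i$, then the word $u_iu_ju_i$
shows that $r_i-r_{j+1}>\eta r_i$. Otherwise Proposition~\ref{growth}
gives a product of at most $n^{C_2}$ members of $B'\cup\{u\}$ with corank
greater than $(1+\eps)k$. Its rank is that of a word of length at most
$(2n^{C_2}+1)L^j\leq L^{j+1}$.
\end{proof}

Let $J$ be the least integer with $(59/60)^{J-1}n<1$. Then $J=O(\log n)$
and $(1+\eps)^J>n$. Take $i_0$ with $r_{i_0+2J}>r$, and put $j=i_0+J$. The
hypothesis of the Claim holds for some $i$ with $i_0\leq i<j$. For
otherwise $r_{i+1}-r_j<(59/60)(r_i-r_j)$ for all these $i$, which gives
$r_{j-1}-r_j<1$, contrary to \eqref{strict}.

For this $i$, the hypothesis remains true when $j$ increases. Applying the
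Claim $J$ times, we obtain $r_i-r_{j+J}\geq\eta r_i$. Thus
\[
r_{i_0+2J}\leq(1-\eta)r_{i_0}\qquad\text{whenever }r_{i_0+2J}>r.
\]
A rank greater than $r$ is at least $1$. Hence $r_i=r$ for some
$i=O(J\eta^{-1}\log n)=O(\log^4n)$. Since $L=n^{O(1)}$, the word $u_i$ has
length $2^{O(\log^5n)}$.

For general $M$, put the matrices in block triangular form using a
composition series of $\QQ^n$. There are at most $n$ diagonal blocks, each
forming a finite irreducible monoid. Let their minimum ranks be
$r^{(1)},\ldots,r^{(m)}$. Every element of $M$ has rank at least
$\sum_lr^{(l)}$. For each block, choose a word of length
$2^{O(\log^5n)}$ attaining its minimum rank, and let $w$ be the
concatenation of these words. Every positive power of $w$ has rank
$r^{(l)}$ in the $l$th block. So $w$ has exactly $\sum_lr^{(l)}$ non-zero
eigenvalues, counted with multiplicity, and this number is the rank of
$w^n$. Thus $w^n$ has minimum rank, and its length is
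$2^{O(\log^5n)}$.\qed

\medskip

We have not tried to optimize the constants or the exponent $5$. The
argument multiplies the length by a power of $n$ at each stage, and it
takes a growing number of stages, so it does not give a polynomial bound.
Whether such a bound exists, and in particular whether Rystsov's quadratic
conjecture is true, we leave open.

\end{document}
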